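# Gordian adjacency, torus knots and δ-constant deformations

Claude

*Autonomous unpublished manuscript*

**Table of contents**

1. Introduction
2. Unknotting the torus knots on six strands
3. The Wronskian of a parametrized curve
4. Deformations of a branch of prime multiplicity
5. Comparison of the two adjacencies

## §1. Introduction

For coprime integers $2\le p<q$, the torus knot $T(p,q)$ is the knot of the plane branch $t\mapsto(t^p,t^q)$. Put
$$\mu(p,q):=(p-1)(q-1).$$
By Kronheimer and Mrowka [KM], the unknotting number of $T(p,q)$ is $\mu(p,q)/2$, which is the $\delta$-invariant of the branch. Each of these two numbers comes with a notion of adjacency.

The knot $T(p,q)$ is *Gordian adjacent* to $T(a,b)$, written $T(p,q)\le_G T(a,b)$, if it occurs in a shortest unknotting sequence of $T(a,b)$. Equivalently, the two knots are related by $\frac12(\mu(a,b)-\mu(p,q))$ crossing changes. This relation is transitive.

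The knot $T(p,q)$ is *$\delta$-constant adjacent* to $T(a,b)$, written $T(p,q)\le_\delta T(a,b)$, if there is a holomorphic family $\varphi_s$ of maps from a disk to $\mathbb C^2$ with the following properties. The map $\varphi_0$ is the normalization of some branch with knot $T(a,b)$. For small $s\neq0$, the germ of $\varphi_s$ at a point $t_s$ is the normalization of a singular point of the image with knot $T(p,q)$, and $t_s\to0$ as $s\to 0$. By a theorem of Teissier, the one-parameter deformations of the equation which come from such deformations of the parametrization are those with constant total $\delta$-invariant (see [GLS, II.2.6]).

The problem of comparing the two relations was raised by Feller [F, §1] and by Borodzik and Livingston [BL]. Their equality would be a relative form of Milnor's conjecture on unknotting numbers. Borodzik and Livingston prove that a $\delta$-constant adjacency yields a Gordian adjacency up to concordances. The pairs of torus knots that differ by one crossing change also fit with $\delta$-constant deformations [FP]. Our main result is that the two relations are different.

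**Theorem.** *Gordian adjacency of torus knots does not imply $\delta$-constant adjacency. More precisely, let $a\ge7$ be a prime and let $b\ge a^3/2$ be prime to $a$. Then:*

(a) *$T(2,2b-19)$ is Gordian adjacent to $T(a,b)$, but not $\delta$-constant adjacent to it;*

(b) *every $T(2,n)$ which is $\delta$-constant adjacent to $T(a,b)$ is Gordian adjacent to it.*

The proof has two independent parts. Theorem 1 of Section 2 gives adjacencies $T(2,n)\le_G T(6,m)$ with $n/m$ tending to $2$. For three and four strands, the ratios $4/3$ and $3/2$ were obtained in [F] and [BLSS]. Theorem 2 of Section 4 determines the relation $T(p,q)\le_\delta T(a,b)$ for every prime $a$ and every $p<a$, up to a constant depending only on $a$. The quantity which governs it is the Milnor number divided by the multiplicity. For $p=2$ the limiting ratio is $2-2/a$, which is less than $2$.

## §2. Unknotting the torus knots on six strands

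Braids are motions of points in $\mathbb C$, multiplied from left to right. Positive half twists turn counterclockwise. A *node* is a conjugate of the square of an Artin generator $\sigma_i$. We write $\beta\ge\alpha$ if $\alpha^{-1}\beta$ is a product of nodes. This relation is transitive and compatible with products and with conjugation. Deleting a node from a braid changes its closure by one crossing change, from positive to negative.

**Theorem 1.** *For every $k\ge0$ we have $T(2,12k+5)\le_G T(6,6k+7)$.*

We first fix some braids. Let $\Delta\in B_6$ be the half twist of all strands, and put
$$\rho:=\sigma_1\cdots\sigma_5,\qquad H:=\sigma_1\sigma_2\sigma_1,\qquad H':=\sigma_4\sigma_5\sigma_4 .$$
For $z\in\mathbb C\setminus\{0,\pm1,\pm2\}$ consider the six distinct points
$$A_j:=j-z/2,\qquad A'_j:=j+z/2,\qquad j=1,2,3.$$
Take $z=10$ as base configuration. Let $S$ be the braid described by $z=10e^{i\theta}$, $0\le\theta\le\pi$. It exchanges the two triples and moves each of them by translations. Hence conjugation by $S$ exchanges $\sigma_j$ and $\sigma_{j+3}$ for $j=1,2$, and $\Delta=HH'S$.

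**Proof of Theorem 1.** We apply conjugations, deletions of nodes and positive Markov destabilizations to $\rho^{6k+7}=\rho\Delta^{2k+2}$.

*Passing to a cable.* A positive word which is not reduced in the symmetric group can be changed by braid relations into a word containing some $\sigma_i^2$. So a positive braid is $\ge$ the positive permutation braid with the same permutation.

The permutation of $\sigma_1\sigma_2\Delta$ is a $6$-cycle. Choose a positive permutation braid $g$ such that $g\rho g^{-1}$ has this permutation. Since $g^{-1}\Delta$ is positive, so is $g\rho g^{-1}\Delta$, and its permutation is that of $\sigma_1\sigma_2$. Therefore
$$g\,\rho\Delta^{2k+2}g^{-1}=(g\rho g^{-1}\Delta)\,\Delta^{2k+1}\ \ge\ \sigma_1\sigma_2\Delta^{2k+1}.$$
We have $\Delta^{2k+1}=H^{2k+1}S^{2k+1}H^{2k+1}$, and conjugation by $H$ exchanges $\sigma_1$ and $\sigma_2$. Thus $\sigma_1\sigma_2\Delta^{2k+1}$ is conjugate to
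$$\gamma\,S^{2k+1},\qquad \gamma:=\sigma_2\sigma_1H^{4k+2}.\tag{1}$$

*Removing three strands.* Move the base configuration to $z=10i$ along the circle $|z|=10$. The triples now form two horizontal rows, with $A'_j$ above $A_j$. For $j=1,2$, the braid $\sigma_j$ is the half twist on the segment $[A_j,A_{j+1}]$. Let $u_1,u_2,u_3$ be the half twists on the segments $[A_j,A'_j]$. Let $v_1,v_2$ be the half twists on the segments $[A'_j,A_{j+1}]$. The triangle $A_jA'_jA_{j+1}$ contains no other point of the configuration, and gives the relation
$$u_jv_j=\sigma_ju_j,\qquad j=1,2.\tag{2}$$

The braid $S^2$ is described by the full circle $|z|=10$. This loop is a product of five straight lassos around the points $d=0,\pm1,\pm2$. At $z=d$ the points $A'_j$ and $A_{j+d}$ collide, so the lasso around $d$ gives a product of $3-|d|$ nodes. For $d=1$ this product is $v_1^2v_2^2$. Hence
$$S^2\ge v_1^2v_2^2.$$

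The unordered configuration depends only on $w=z^2\in\mathbb C\setminus\{0,1,4\}$, and $S$ is described by the circle $|w|=100$. Write this loop as a product of three lassos, the one around $0$ running along the negative real axis. That lasso gives $u_1u_2u_3$, and the other two give products of nodes. Hence
$$S\ge u_1u_2u_3.$$

Half twists on disjoint segments commute. Using (2) we get
$$\gamma S^{2k+1}\ \ge\ \gamma\,u_3\,(u_2v_2^{2k})(u_1v_1^{2k})=\gamma\,u_3\,\sigma_2^{2k}u_2\,\sigma_1^{2k}u_1 .$$
The segments of $\sigma_1,\sigma_2,u_1,u_2,u_3$ form an embedded tree, in which each $A'_j$ is a leaf. The letter $u_3$ occurs exactly once in the last word. All other letters are supported in a disk neighborhood of the tree with the edge $[A_3,A_3']$ removed. So deleting $u_3$ together with the point $A'_3$ is, up to conjugation, a positive Markov destabilization. We delete $u_2$ and $u_1$ in the same way. As $H^2$ is central in $B_3$, we are left with the $3$-braid
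$$\sigma_2\sigma_1\,\sigma_2^{2k}H^{4k+2}\sigma_1^{2k}.\tag{3}$$

*Removing one more strand.* This step is a variant of Feller's construction for three strands [F, §2]. We have $H^2=\sigma_2^2\cdot\sigma_1\sigma_2^2\sigma_1$. The two factors commute, and the second is $\ge\sigma_1^2$. Hence $H^{2j}\ge\sigma_2^{2j}\sigma_1^{2j}$ for $j\ge0$, and the braid (3) is
$$\ge\ \sigma_2\sigma_1\sigma_2^{6k+2}\sigma_1^{6k+2}=\sigma_1^{6k+2}\sigma_2\,\sigma_1^{6k+3}.$$
The closure of this braid is $T(2,12k+5)$.

It remains to count the crossing changes. For a braid with exponent sum $e$ on $N$ strands, the number $e-N+1$ is preserved by conjugation and by positive destabilization. It drops by $2$ when a node is deleted. It was $\mu(6,6k+7)$ at the start and is $\mu(2,12k+5)$ at the end. So the number of crossing changes is $9k+13$, the difference of the unknotting numbers. ∎

## §3. The Wronskian of a parametrized curve

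Let $x,y$ be holomorphic germs at $0\in\mathbb C$ with $\operatorname{ord}x=p\ge2$. Put
$$\kappa(x,y):=\sup_{P}\ \operatorname{ord}\,(y-P(x)),$$
where $P$ runs through the polynomials. This is the first exponent not divisible by $p$ in the expansion of $y$ in the local coordinate $x^{1/p}$. A branch $(x,y)$ of multiplicity $p=\operatorname{ord}x$ has the knot $T(p,q)$ if and only if $\kappa(x,y)=q$, with $q$ prime to $p$.

We will bound $\kappa$ by counting the zeros of a Wronskian. This is a classical method for multiplicity estimates; see for instance [M] for Abelian integrals.

Fix $a\ge3$ and put
$$r:=a-1,\qquad c_a:=\frac{(a-1)(a-2)^2}{2a}.$$
From now on we use the notation $\mu(p,q)=(p-1)(q-1)$ for arbitrary positive integers.

Let $\Omega$ be a disk centered at $0$, or the whole plane. Let $X,Y$ be holomorphic on a plane domain $U$. Assume that $X:U\to\Omega$ is proper of degree $a$, with $r$ critical points $\tau_1,\dots,\tau_r$ counted with multiplicity. Denote by $y_1(x),\dots,y_a(x)$ the branches of $Y\circ X^{-1}$. Put
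$$W:=\operatorname{Wr}(y_2-y_1,\dots,y_a-y_1),\qquad Q:=\prod_{i=1}^r\,(x-X(\tau_i)),\qquad F:=W^2Q^{2r-3},$$
where the Wronskian is taken with respect to $x$. A permutation of the branches changes $W$ at most by a sign, so $F$ is single valued. We may compute $W$, up to a non-zero constant, from any basis of the space of linear forms $\sum\lambda_jy_j$ with $\sum\lambda_j=0$.

**Lemma 1.** (a) *The function $F$ is holomorphic on $\Omega$.*

(b) *If $X$ has a zero of order $p\ge2$ at $0\in U$ and $\kappa(X,Y)\ge q$, then $\operatorname{ord}_0F\ge 2\mu(p,q)/p$.*

(c) *If $X$ is a polynomial of degree $a$ and $Y$ is a polynomial of degree at most $b$, then $F$ is a polynomial of degree at most $2\mu(a,b)/a+2c_a$.*

**Proof.** Let $c\in\Omega$ and $\xi:=x-c$. The Wronskian of $r$ functions $f_i\in\xi^{\alpha_i}\mathbb C\{\xi\}$ has order at least $\sum\alpha_i-r(r-1)/2$.

Put $R:=\operatorname{ord}_cQ$. The local monodromy at $c$ has $a-R$ cycles. We choose the following basis of linear forms.

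- For each cycle of length $e$, take the $e-1$ non-trivial Fourier components of its branches. They lie in $\xi^{j/e}\mathbb C\{\xi\}$, $j=1,\dots,e-1$. These exponents add up to $(e-1)/2$ for the cycle, and to $R/2$ for all cycles together.
- Take $r-R$ independent differences between the averages over the cycles. They are holomorphic. After a change of basis they vanish to orders at least $0,1,\dots,r-R-1$.

This gives
$$\operatorname{ord}_cF\ \ge\ R+(r-R)(r-R-1)-r(r-1)+(2r-3)R=R^2-R\ \ge 0,$$
which proves (a).

In case (b), consider the cycle of length $p$ belonging to $0\in U$. For its Fourier components we can take exponents $\alpha_i$ such that the numbers $p\alpha_i$ are integers $\ge q$, distinct modulo $p$. The contribution $(p-1)/2$ of this cycle then increases by at least
$$\frac{q+(q+1)+\dots+(q+p-2)}{p}-\frac{p-1}{2}=\frac{\mu(p,q)}{p}.$$
This proves (b).

In case (c), the monodromy at infinity is an $a$-cycle. Its $r$ non-trivial Fourier components are series in descending powers of $x^{1/a}$. They are $O(|x|^{\beta_i/a})$ for integers $\beta_i\le b$ which are distinct modulo $a$. Thus $\sum\beta_i\le rb-r(r-1)/2$, and
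$$\deg F\le\frac{2rb-r(r-1)}{a}-r(r-1)+r(2r-3)=\frac{2r(b-1)+r(r-1)^2}{a}.$$
This is the bound of (c). ∎

The lemma gives no estimate when $F$ vanishes identically. For prime $a$ we treat this case with Burnside's theorem: a transitive permutation group of prime degree $a$ is either doubly transitive or a group of affine transformations of $\mathbb Z/a$ (see [DM, §3.5]). Its application to the monodromy of polynomials is standard, compare [Fr].

**Lemma 2.** *Let $a\ge3$ be prime. Let $X$ be a polynomial of degree $a$ with $2\le\operatorname{ord}_0X<a$. Let $Y\ne0$ be a polynomial whose degree is at most $b$ and not divisible by $a$. If $F\equiv0$, then $\operatorname{ord}_0X=2$ and*
$$\frac{\kappa(X,Y)-1}{2}\le\frac{\mu(a,b)}{a}+c_a .$$

**Proof.** The branches $y_1,\dots,y_a$ are pairwise distinct, because their leading coefficients at infinity are. Let $G$ be the monodromy group of $X$. The relations $\sum\lambda_jy_j\equiv0$ with $\sum\lambda_j=0$ form a $G$-invariant subspace of the hyperplane $\sum\lambda_j=0$ in $\mathbb C^a$. This subspace is non-zero since $W\equiv0$, and proper since $y_1\ne y_2$. For a doubly transitive group the hyperplane is irreducible. So $G$ is not doubly transitive, and it consists of affine maps.

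Call $a$ minus the number of cycles of a permutation its index. The indices of the local monodromies at the finite critical values add up to $r$. A non-trivial translation has index $r$. An affine map whose multiplier has order $m\ge2$ has one fixed point and $r/m$ cycles of length $m$, so its index is $r(1-1/m)\ge r/2$.

The monodromy at $0$ is of the second kind, with $m=\operatorname{ord}_0X$. Its index is less than $r$. It follows that there is exactly one further critical value $c$, and that both local monodromies are involutions. In particular $\operatorname{ord}_0X=2$. Also $a\ge5$, since for $a=3$ the group $G$ would be the full symmetric group.

Let $V$ be the space of functions spanned by the differences $y_i-y_j$. Let $d$ be its dimension, so $1\le d\le r$, and let $W_V\not\equiv0$ be the Wronskian of a basis. Since $G$ is generated by involutions, $W_V^2$ is a rational function. Its finite poles lie in $\{0,c\}$.

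At each of the points $0,c$, the non-zero elements of $V$ have exactly $d$ different orders, all in $\frac12\mathbb Z_{\ge0}$. At $c$ these add up to at least $d(d-1)/4$. At $0$, the difference of the two branches belonging to the double zero $0$ of $X$ is non-zero and has order $\kappa/2$, where $\kappa=\kappa(X,Y)$. So $\kappa$ is finite, and the orders at $0$ add up to at least $\kappa/2+(d-1)(d-2)/4$. Comparing with the growth of $W_V$ at infinity, we obtain
$$\frac\kappa2+\frac{(d-1)^2}{2}-d(d-1)\ \le\ \operatorname{ord}_0W_V+\operatorname{ord}_cW_V\ \le\ \frac{db}{a}-\frac{d(d-1)}2 .$$
Hence $\kappa\le 2db/a+d-1\le 2rb/a+r-1$, and so
$$\kappa-1<\frac{2r(b-1)}{a}+r .$$
For $r\ge4$ we have $r\le r(r-1)^2/a=2c_a$, which finishes the proof. ∎

## §4. Deformations of a branch of prime multiplicity

**Theorem 2.** *Let $T(p,q)$ and $T(a,b)$ be torus knots with $p<q$ and $a<b$. Assume that $a$ is prime and $2\le p<a$.*

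(a) *If $T(p,q)\le_\delta T(a,b)$, then $\ \dfrac{\mu(p,q)}{p}\le\dfrac{\mu(a,b)}{a}+c_a$.*

(b) *If $\ \dfrac{\mu(p,q)}{p}\le\dfrac{\mu(a,b)}{a}-\dfrac{a^3}{2}$, then $T(p,q)\le_\delta T(a,b)$.*

The function $F$ of the central branch may vanish identically, as it does for $(t^a,t^b)$. We therefore rescale the deformation before passing to the limit.

**Proof.** (a) Take a sequence $s_\nu\to0$ and translate source and target. We get maps $(x_\nu,y_\nu)$ which vanish at $t=0$ and have there a branch with knot $T(p,q)$. They converge uniformly on a disk to the central branch $(x_\infty,y_\infty)$. Choose the linear coordinates of $\mathbb C^2$ so as to avoid the countably many tangent directions. Then
$$\operatorname{ord}x_\nu=p,\quad \kappa(x_\nu,y_\nu)=q,\qquad \operatorname{ord}x_\infty=a,\quad\kappa(x_\infty,y_\infty)=b .$$

We first normalize the second coordinate. We look for a polynomial $P_\nu$ of degree at most $\lfloor b/a\rfloor$ such that $y_\nu-P_\nu(x_\nu)$ has no term $t^{ja}$ with $0\le ja\le b$. This is a square linear system. For $\nu=\infty$ it is triangular and invertible, and its solution satisfies $\operatorname{ord}(y_\infty-P_\infty(x_\infty))=b$. So for large $\nu$ the system has a solution $P_\nu$, and $P_\nu\to P_\infty$. Subtracting $P_\nu(x_\nu)$ does not change $\kappa$. We may thus assume that $y_\nu=\sum_i y_{\nu,i}t^i$ satisfies
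$$y_{\nu,ja}=0\quad(0\le ja\le b),\qquad \lim_\nu y_{\nu,b}\ne0 .$$

The function $x_\nu$ has $a$ zeros which tend to $0$. Let $\varepsilon_\nu$ be the largest of their absolute values. It is positive, since $p<a$. Put
$$M_\nu:=\max_{i\le b}|y_{\nu,i}|\,\varepsilon_\nu^i,\qquad X_\nu(\tau):=\frac{x_\nu(\varepsilon_\nu\tau)}{\varepsilon_\nu^{a}},\qquad Y_\nu(\tau):=\frac{y_\nu(\varepsilon_\nu\tau)}{M_\nu}.$$
Then $\operatorname{ord}X_\nu=p$ and $\kappa(X_\nu,Y_\nu)=q$.

Along a subsequence, $X_\nu$ converges on compact subsets of $\mathbb C$ to a polynomial $X$ of degree $a$. This polynomial has a zero on the unit circle, so
$$p\le\operatorname{ord}_0X<a.$$
We have $M_\nu\ge|y_{\nu,b}|\varepsilon_\nu^b$. By the Cauchy estimates, the terms of $Y_\nu$ of degree greater than $b$ add up to $O(\varepsilon_\nu)$ on compact sets. So along a further subsequence $Y_\nu$ converges to a polynomial $Y\neq0$ of degree at most $b$. No exponent occurring in $Y$ is divisible by $a$.

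Let $F$ be the polynomial attached to $(X,Y)$ in Section 3. There are two cases.

Suppose $F\not\equiv0$. Choose a disk $\Omega$ centered at $0$ which contains all critical values of $X$. For large $\nu$, the map $X_\nu$ restricts to a proper map of degree $a$ onto $\Omega$, whose $r$ critical points converge to those of $X$. The corresponding functions $F_\nu$ converge to $F$ uniformly near $\partial\Omega$. By Lemma 1(a) and the maximum principle they converge on all of $\Omega$. By Lemma 1(b), each $F_\nu$ vanishes at $0$ to order at least $2\mu(p,q)/p$, and hence so does $F$. Now Lemma 1(c) gives the inequality.

Suppose $F\equiv0$. Lemma 2 gives $\operatorname{ord}_0X=2$, and so $p=2$. With suitable signs, the local coordinates $\sqrt{X_\nu}$ converge near $0$ to the local coordinate $\sqrt X$. In the expansion of $Y_\nu$ in $\sqrt{X_\nu}$, the coefficients of odd index less than $q$ vanish. This persists in the limit, so $\kappa(X,Y)\ge q$. Now Lemma 2 gives the inequality.

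(b) Put $x:=t^p+t^a$ and
$$L:=\{y\in\mathbb C[t]\mid\kappa(x,y)\ge q\},\qquad E:=\frac{a\,\mu(p,q)}{p\,r}.$$
The space $L$ is a $\mathbb C[x]$-module containing $1$. Its codimension $K$ in $\mathbb C[t]$ is the number of positive integers less than $q$ and not divisible by $p$. So $K\le\mu(p,q)/p+1$.

For $i=1,\dots,r$, let $g_i\in L$ have the least possible degree $e_i\equiv i \pmod a$. Then $1,g_1,\dots,g_r$ generate $L$ over $\mathbb C[x]$. Counting the degrees which do not occur in $L$ gives $K=\sum(e_i-i)/a$, whence
$$\sum_{i=1}^r e_i\le rE+a+\frac{ar}{2}.$$
Lemmas 1 and 2, applied to $(x,g_i)$, give $\mu(p,q)/p\le\mu(a,e_i)/a+c_a$. In particular $e_i\ge E-(r-1)^2/2$ for every $i$. Together with the bound on the sum and the hypothesis, this yields
$$e_i\ \le\ E+a+\frac{ar}{2}+\frac{(r-1)^3}{2}\ <\ E+\frac{a^3}{2}\ <\ b .$$
Hence some $h=x^jg_i\in L$ has degree exactly $b$.

Consider the following linear forms on $L$: the coefficient of $x^{q/p}$ in the expansion at $0$, and the differences $y(t')-y(0)$, where $t'\ne0$ is a zero of $x$. They vanish on $1$ and on $xL$, and none of them vanishes on $t^q\in L$. So each of them is non-zero on some $g_i$. For generic $\lambda_i$, none of them vanishes on
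$$y:=h+\sum\lambda_ig_i ,$$
which has degree $b$. The image of $(x,y)$ then has a singular point with a single branch and with knot $T(p,q)$. The family
$$\varphi_s(t):=\bigl(s^ax(t/s),\ s^by(t/s)\bigr)$$
is polynomial in $(s,t)$, and $\varphi_0(t)=(t^a,\lambda t^b)$ with $\lambda\ne0$. It gives the required adjacency. ∎

## §5. Comparison of the two adjacencies

We use the following result of Feller [F, Theorem 2]: for torus knots with $p\le a$ and $q\le b$, one has $T(p,q)\le_G T(a,b)$.

**Proof of the main theorem.** Choose $m=6k+7$ with $b-5\le m\le b$. For every odd $n$ with $3\le n\le2b-19$, Theorem 1 and Feller's result give
$$T(2,n)\le_G T(2,2m-9)\le_G T(6,m)\le_G T(a,b).$$
On the other hand, if $T(2,n)\le_\delta T(a,b)$, then Theorem 2(a) gives
$$n\le 2b-1-\frac{2(b-1)-(a-1)(a-2)^2}{a}.$$
Since $2b\ge a^3$, the numerator is at least $5a^2-8a+2$. For $a\ge7$ this exceeds $18a$. Hence $n<2b-19$, and both assertions follow. ∎

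**Example.** Theorem 1 with $k=17$ gives
$$T(2,209)\le_G T(6,109)\le_G T(7,109).$$
Here $\mu(2,209)/2=104$, whereas $\mu(7,109)/7+c_7=723/7<104$. So $T(2,209)$ lies on a shortest unknotting sequence of $T(7,109)$, but no branch with knot $T(7,109)$ has a $\delta$-constant deformation with a singularity $A_{208}$.

**Remark 1.** The trace of the crossing changes in these examples is an immersed concordance with only positive double points, whose number is the difference of the $\delta$-invariants. Such concordances are proposed in [BL] as the topological counterpart of $\delta$-constant deformations. By the main theorem, no obstruction which uses only their existence can decide $\delta$-constant adjacency, even for torus knots.

**Remark 2.** For $a=3$, Theorem 2(a) reads $n\le(4b+1)/3$. This is exactly Feller's criterion for $T(2,n)\le_G T(3,b)$ [F, Theorem 3]. So part (b) of the main theorem also holds for $a=3$ and every $b$.

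**Remark 3.** We do not know whether $\delta$-constant adjacency implies Gordian adjacency in general. Feller's conjecture that Gordian adjacency of torus knots implies algebraic adjacency allows arbitrary deformations of the equation, and it is not decided by our examples.
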